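\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vtB}{\vartheta_B}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Grad}{\nabla}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\intO}[1]{\int_\Omega #1 \D x}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
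\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\Pa}{P^{\rm app}_N}

\begin{document}

\title{Spontaneous oscillations in thermally driven compressible fluids without gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a compressible viscous fluid in a closed container with steady wall temperature need not come to rest, even if no external force acts on it. For every smooth shape of the container and every fluid with non--zero thermal expansion, there is a wall temperature, arbitrarily close to a constant, for which the rest state of the Navier--Stokes--Fourier system is linearly and nonlinearly unstable in all sufficiently large containers of that shape. The loss of stability produces time--periodic solutions, so that convergence to equilibrium fails. The main difficulty is that a small temperature variation must overcome a boundary layer damping that does not become small with it.
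\end{abstract}

\section{Introduction}

The simplest open system in fluid mechanics is a closed vessel whose wall is kept at a steady, non--uniform temperature. In the absence of gravity there is no buoyancy, and the fluid has a state of rest in which it merely conducts heat. We ask whether the fluid must approach this state.

The density $\vr$, the temperature $\vt$, and the velocity $\vu$ obey the \emph{Navier--Stokes--Fourier (NSF) system}
\begin{align}
\partial_t \vr + \Div(\vr \vu) &= 0, \label{p1}\\
\partial_t(\vr \vu) + \Div(\vr \vu \otimes \vu) + \Grad p(\vr,\vt) &= \Div \bS(\vt,\Grad \vu), \label{p2}\\
\partial_t(\vr e(\vr,\vt)) + \Div(\vr e(\vr,\vt) \vu) - \Div(\kappa(\vt)\Grad \vt) &= \bS(\vt,\Grad\vu):\Grad \vu - p(\vr,\vt) \Div \vu, \label{p3}
\end{align}
with the Newtonian stress
\[
\bS(\vt,\Grad \vu) = \mu(\vt)\Big(\Grad \vu + \Grad^t \vu - \frac23 \Div \vu\, \mathbb{I}\Big) + \eta(\vt) \Div \vu \,\mathbb{I}.
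\]
The container is a bounded domain in $R^3$. On its wall we prescribe
\begin{equation}\label{p4}
\vu = 0, \qquad \vt = \vtB(x).
\end{equation}

Weak solutions of this problem exist globally in time, see Chaudhuri and Feireisl \cite{CF} and the monograph \cite{FN}, and they enter a bounded absorbing set, see Feireisl and \'Swierczewska-Gwiazda \cite{FS}. If $\vtB$ is close to a constant, the stationary state is locally stable by the work of Valli and Zaj\c{a}czkowski \cite{VZ}. Feireisl, Lu, and Sun \cite{FLS} proved that it then attracts \emph{all} weak solutions. They measure closeness in $C^{2+\nu}$, with a threshold depending on the container, and they leave open whether convergence to equilibrium holds in general.

For incompressible fluids no smallness is needed, see Dostal\'\i k, Pr\r{u}\v{s}a, and Rajagopal \cite{DPR}, and Abbatiello, Bul\'\i\v{c}ek, and Kaplick\'y \cite{ABK}. The stability of the compressible rest state with non--uniform wall temperature is posed as Question 2 by Pr\r{u}\v{s}a \cite{Pr}. With gravity, stationary convection was constructed by Nishida, Padula, and Teramoto \cite{NPT}, and unsteady convection was studied numerically in \cite{FLSY}. Both are driven by buoyancy.

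Our goal is to show that the answer is negative in a strong sense. \emph{For every smooth shape of the container and every fluid that expands or contracts when heated, an arbitrarily small steady variation of the wall temperature destabilizes the rest state if the container is large, and the system admits time--periodic solutions.} To the best of our knowledge, this is the first proof of self--sustained oscillations for the problem \eqref{p1}--\eqref{p4}.

The mechanism is thermoacoustic. That heat can sustain sound was explained by Rayleigh \cite{Ra}. A formal theory for tubes was developed by Kramers \cite{Kr} and Rott \cite{Ro}, see also Swift \cite{Sw}, and Sugimoto and Yoshida \cite{SY}. The classical devices rely on a special geometry, such as a narrow tube or a stack of plates, and usually on a substantial temperature ratio. Neither is available here.

\medskip

The main results are Theorems \ref{T1} and \ref{T2} in Section \ref{M}. The proof has the following ingredients.
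\begin{itemize}
\item In a large container, the growth rate of a sound wave is given to leading order by an integral over the wall, see Theorem \ref{T3} and Section \ref{B}. This is a rigorous three--dimensional form of the boundary layer approximation in \cite{Kr}, \cite{Sw}. Acoustic boundary layers were used to prove \emph{damping} by Desjardins, Grenier, Lions, and Masmoudi \cite{DGLM}.

\item The main step is to make the growth rate positive, see Section \ref{R}. We impose a fine periodic pattern of amplitude $\sigma$ and frequency $N$ on a piece of the wall. Its rising and falling slopes amplify and damp the wave, and these effects cancel to second order in $\sigma$. For a suitable asymmetric pattern, a term of size $\sigma^3 N$ survives. The pattern acts as a ratchet and beats the damping when $N$ is large.

\item The classical Hopf theorem does not apply. The equation of continuity loses a derivative, and we have no information on simplicity, transversality, or resonance of the critical eigenvalues. In Section \ref{P} we combine an estimate in Lagrangian coordinates with a degree argument in the spirit of Alexander and Yorke \cite{AY}, and Ize and Vignoli \cite{IV}. For other ways around the loss of derivatives, see Texier and Zumbrun \cite{TZ}, and Kagei and Nishida \cite{KN}.
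\end{itemize}

\section{Strong solutions to the Navier--Stokes--Fourier system}

\subsection{Structural hypotheses}

Fix a reference state $\Ov\vr > 0$, $\Ov\vt > 0$. All our solutions take values close to it. We suppose that $p$, $e$, the entropy $s$, and $\mu$, $\eta$, $\kappa$ are of class $C^\infty$ near this state, satisfy Gibbs' relation $\vt \D s = \D e + p \D (1/\vr)$, and
\begin{equation}\label{h1}
\partial_\vr p > 0, \quad \partial_\vt e > 0, \quad \mu > 0, \quad \eta \geq 0, \quad \kappa > 0.
\end{equation}
The only further hypothesis is
\begin{equation}\label{h2}
\partial_\vt p(\Ov\vr,\Ov\vt) \neq 0.
\end{equation}
These conditions hold for the ideal gas, and for all fluids considered in \cite{FLS} whose constitutive functions are smooth. We set
\begin{equation}\label{h3}
\beta = \frac{1}{\vr\, \partial_\vr p}, \quad \alpha = \beta\, \partial_\vt p, \quad c_p = \partial_\vt e + \frac{\vt \alpha^2}{\vr \beta}, \quad m = \beta - \frac{\vt\alpha^2}{\vr c_p} > 0, \quad \nu = \frac{\mu}{\vr}, \quad D = \frac{\kappa}{\vr c_p}.
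\end{equation}
Thus $\alpha \neq 0$ is the coefficient of thermal expansion, and $(\vr m)^{-1/2}$ is the speed of sound.

\subsection{Rest states and the size of the container}

Let $\Omega \subset R^3$ be a bounded domain of class $C^\infty$, with boundary $\Gamma$ and outer normal $\vn$. Put $K(\vt) = \int_{\Ov\vt}^\vt \kappa$, and, for small $\delta > 0$,
\[
\cH_\delta = \Big\{ H \in C^\infty(\Ov\Omega) \ \Big|\ \Delta H = 0,\ \max_{\Ov\Omega} |H| < \delta \Big\}.
\]
Each $H \in \cH_\delta$ determines a wall temperature and a \emph{rest state} $(\vr_s,\vt_s,\vu_s = 0)$ through
\begin{equation}\label{h4}
K(\vt_s) = H, \qquad p(\vr_s,\vt_s) = p(\Ov\vr,\Ov\vt), \qquad \vtB = \vt_s|_\Gamma .
\end{equation}
Every smooth $\vtB$ uniformly close to $\Ov\vt$ arises in this way. The total mass is always that of the rest state. At the rest state, all quantities in \eqref{h3} are smooth functions of $H$. We write $m = m(H)$ and $1/\vr_s = a(H)$. By \eqref{h2}, $a'/a = \alpha/\kappa \neq 0$.

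We consider the containers $L\Omega$, $L > 0$, with the wall temperature $\vtB(x/L)$. Dividing $t$ and $x$ by $L$ we get \eqref{p1}--\eqref{p4} in $\Omega$, with
\begin{equation}\label{h5}
\mu,\ \eta,\ \kappa \quad \mbox{replaced by} \quad \ep^2 \mu,\ \ep^2\eta,\ \ep^2\kappa, \qquad \ep = L^{-1/2}.
\end{equation}
We always work in these variables. The rest state does not depend on $\ep$.

\subsection{Strong solutions}

We write $U = (r,\vu,\tau) = (\vr - \vr_s, \vu, \vt - \vt_s)$ and introduce the spaces
\[
\cX = W^{1,6}(\Omega) \times L^6(\Omega;R^4), \qquad \cD = W^{1,6}(\Omega) \times (W^{2,6}\cap W^{1,6}_0)(\Omega;R^4),
\]
\[
F(I) = L^6(I;\cX), \qquad E(I) = \big\{ U \in L^6(I;\cD) \ \big|\ r \in L^\infty(I;W^{1,6}(\Omega)),\ \partial_t U \in L^6(I\times\Omega) \big\}.
\]
For a bounded interval $I$, the map $U \mapsto (U,\Grad \vu,\Grad \tau)$ is compact from $E(I)$ to $C(\Ov I \times \Ov\Omega)$.

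\begin{Definition}
A trio $(\vr,\vt,\vu)$ is a \emph{strong solution} if $U$ belongs to $E(I)$ on bounded time intervals, $(\vr,\vt)$ ranges in the region where \eqref{h1} holds, and the equations hold almost everywhere.
\end{Definition}

Strong solutions satisfy the renormalized equation of continuity and the entropy and ballistic energy balances as identities. They are therefore weak solutions in the sense of \cite[Definition 2.1]{FLS}.

\section{Linearization at the rest state}

We subtract $|\Omega|^{-1}\intO{r}$ from the right--hand side of \eqref{p1}. Then $\intO{r}$ is a multiple of $e^{-t}$. For solutions that are bounded as $t \to -\infty$, and we construct no others, the added term vanishes and the mass is that of the rest state. Solving the equations for the time derivatives we get
\begin{equation}\label{l1}
\partial_t U + \vu\cdot\Grad U = \cL U + \cN(U),
\end{equation}
where $\cL : \cD \to \cX$ is the linearized operator. The first component of $\cN(U)$ is $-r \Div \vu$. The others are finite sums of products of two factors, with coefficients depending smoothly on $(x,r,\tau)$. The first factor is a component of $(U,\Grad\vu,\Grad\tau)$, and the second is a component of $(U,\Grad U,\Grad^2\vu,\Grad^2\tau)$. Hence, on intervals of unit length and for small $U$,
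\begin{equation}\label{l2}
\|\cN(U)\|_{F(I)} \lesssim \|U\|^2_{E(I)},
\end{equation}
and $\cN$ maps weakly-$*$ convergent sequences to weakly convergent ones.

In the rest of this section and in Section \ref{B}, all coefficients are evaluated at the rest state and the index $s$ is dropped. Let $\Pi$ be the pressure perturbation, so that $r = \vr(\beta\Pi - \alpha\tau)$. For $\RE \lambda \geq 0$, the equation $\cL U = \lambda U$ means $\intO{r} = 0$ and
\begin{equation}\label{l3}
\begin{aligned}
\lambda(\beta \Pi - \alpha\tau) + \Div \vu - \alpha\, \vu\cdot\Grad\vt &= 0,\\
\lambda \vr \vu + \Grad \Pi &= \ep^2 \Div \bS(\Grad \vu),\\
\lambda(\vr c_p \tau - \alpha\vt \Pi) + \vr c_p\, \vu\cdot\Grad\vt &= \ep^2 \Delta(\kappa\tau),
\end{aligned}
\qquad \vu|_\Gamma = 0,\ \tau|_\Gamma = 0.
\end{equation}
We call an operator \emph{stable} if its spectrum lies in $\{\RE\lambda < 0\}$.

\begin{Lemma}\label{L1}
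The operator $\cL$, with domain $\cD$, generates an analytic semigroup on $\cX$ and has maximal $L^6$ regularity on bounded time intervals. For $\RE\lambda \geq 0$, the operator $\lambda - \cL$ is Fredholm of index zero. The spectrum in this half--plane consists of finitely many eigenvalues of finite algebraic multiplicity.
\end{Lemma}

\begin{proof}
Up to a bounded map from $W^{1,6}(\Omega;R^5)$ to $\cX$, which has relative bound zero,
\[
\cL U = \Big( -\Div(\vr\vu),\ \frac{\ep^2}{\vr}\Div\bS(\Grad\vu),\ \frac{\ep^2\kappa}{\vr\,\partial_\vt e}\Delta\tau \Big).
\]
This operator is triangular. The first claim follows from the maximal regularity of strongly elliptic Dirichlet systems, see \cite{DHP}.

Modulo compact operators from $\cD$ to $\cX$, the temperature decouples in $\lambda - \cL$, and we are left with
\[
(r,\vu) \mapsto \big(\lambda r + \vr \Div\vu,\ -\ep^2\Div\bS(\Grad\vu) + \partial_\vr p\, \Grad r\big).
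\]
If $\lambda \neq 0$, elimination of $r$ gives a strongly elliptic system, as $\RE (1/\lambda) \geq 0$. If $\lambda = 0$, we get the Stokes system, again modulo compact terms, with the pressure $r\,\partial_\vr p/(\ep^2\mu) - (\frac13 + \frac\eta\mu)\Div\vu$. Both are Fredholm, see \cite{ADN}. The index is constant and vanishes for large $\lambda$. The analytic Fredholm theorem gives the last claim.
\end{proof}

Eliminating $\Pi$ in \eqref{l3} also shows that eigenfunctions with $\RE\lambda \geq 0$, $\lambda \neq 0$ are smooth. Next we record two things that a small oscillation of $H$ rules out, no matter how large $\Grad H$ is.

\begin{Lemma}\label{L2}
{\rm (a)} If $\delta$ is small, then $0$ is not an eigenvalue of $\cL$ for any $H \in \cH_\delta$ and any $\ep > 0$.

{\rm (b)} For any $\ep_0 > 0$ there is $\delta > 0$ such that $\cL$ is stable for all $H \in \cH_\delta$ and all $\ep \geq \ep_0$.
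\end{Lemma}

\begin{proof}
As $H$ is harmonic, $|\Grad H| \lesssim \delta/{\rm dist}(x,\Gamma)$. With $\|\cdot\|$ the $L^2$ norm, Hardy's inequality gives
\begin{equation}\label{l4}
\| w \Grad H \| \lesssim \delta \|\Grad w\| \quad \mbox{for } w \in W^{1,2}_0(\Omega).
\end{equation}
If $\lambda = 0$, then $\Div(\vr\vu) = 0$. Testing the second equation in \eqref{l3} on $\vr\Ov\vu$ we get $\intO{\bS(\Grad\vu):\Grad(\vr\Ov\vu)} = 0$. By Korn's inequality and \eqref{l4}, $\vu = 0$. Then $\tau = 0$, $\Pi$ is constant, and $\intO{r} = 0$ gives $\Pi = 0$. This proves (a).

Let $\RE\lambda \geq 0$. We test \eqref{l3} on $(\Ov\Pi,\Ov\vu,\Ov\tau/\vt)$ and take the real part. The form multiplying $\RE \lambda$ is positive because $m > 0$. Using \eqref{l4} we obtain
\[
\ep^2\big(\|\Grad\vu\|^2 + \|\Grad\tau\|^2\big) \lesssim \delta \|\Grad\vu\| \big(\|\Pi\| + \|\tau\|\big).
\]
Moreover, $\|\Pi\| \leq C(\ep_0)(\ep^2\|\Grad\vu\| + \|\tau\|)$. For $|\lambda| \geq \ep^2$ this follows from the first equation. For $|\lambda| \leq \ep^2$ it follows from the second one, from $\intO{r} = 0$, and from Ne\v{c}as' inequality, which bounds $\Pi$ minus its mean in $L^2$ by $\|\Grad\Pi\|_{W^{-1,2}}$. Thus $U = 0$ if $\delta$ is small.
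\end{proof}

\section{Main results -- spontaneous oscillations}\label{M}

\begin{Theorem}[\bf Instability of the rest state]\label{T1}
Let $\Omega \subset R^3$ be any bounded domain of class $C^\infty$, and let the fluid satisfy \eqref{h1}, \eqref{h2}. For any $\delta > 0$ there exist a wall temperature $\vtB \in C^\infty(\Gamma)$,
\[
\max_\Gamma |\vtB - \Ov\vt| < \delta,
\]
and constants $\omega, \gamma_0, L_0 > 0$ such that the following holds in every container $L\Omega$ with $L \geq L_0$.
\begin{itemize}
\item[\rm (a)] The operator $\cL$ has an eigenvalue with positive real part, of the form
\[
\lambda = i\omega + (1+i)\gamma_0 L^{-1/2} + o(L^{-1/2}) \quad \mbox{as } L \to \infty.
\]
\item[\rm (b)] There is a strong solution on $(-\infty,0]$, with the mass of the rest state, such that $U(0) \neq 0$ and $\|U\|_{E(t-1,t)} \to 0$ as $t \to -\infty$. In particular, data arbitrarily close to the rest state in $W^{1,6}(\Omega)$ give rise to solutions leaving a fixed neighbourhood of it in $L^1(\Omega)$.
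\end{itemize}
\end{Theorem}

\begin{Theorem}[\bf Self--sustained oscillations]\label{T2}
Let $\Omega$ and the fluid be as in Theorem \ref{T1}, let $\delta$ be sufficiently small, and let $\vtB$, $L_0$ be given by that theorem.
\begin{itemize}
\item[\rm (a)] The operator $\cL$ is stable for $L \leq 1$. There are $L_* \in (1,L_0)$ and $L_j \to L_*$ such that the NSF system in $L_j\Omega$, with the wall temperature $\vtB(x/L_j)$, has a non--stationary time--periodic strong solution.
\item[\rm (b)] Suppose the constitutive functions are real analytic near $(\Ov\vr,\Ov\vt)$. Then for \emph{every} $L \geq L_0$ there is $\sigma \in (0,1)$ such that the NSF system in $L\Omega$, with the wall temperature $K^{-1}\big(\sigma K(\vtB(x/L))\big)$, has a non--stationary time--periodic strong solution.
\end{itemize}
\end{Theorem}

\begin{Remark}
A non--stationary periodic solution is a global weak solution that converges to no stationary state. In the original variables, the derivatives of the wall temperature in part (b) are $O(1/L)$. Consequently, no smallness condition on $\vtB - \Ov\vt$ in any space $C^k$, independent of the size of the container, guarantees convergence to equilibrium. The dependence of the threshold on the domain in \cite[Theorem 4.1]{FLS} cannot be removed.
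\end{Remark}

Both theorems rest on a formula for the growth rate. The sound waves in the container are the solutions of
\begin{equation}\label{ac}
-\Div\big(a(H)\Grad P\big) = \omega^2 m(H) P \ \mbox{ in } \Omega, \qquad \Grad P\cdot\vn|_\Gamma = 0.
\end{equation}
With $\Grad_\Gamma$ the tangential gradient and the coefficients taken at the rest state, put
\begin{equation}\label{J}
J[P] = \int_\Gamma \frac{1}{\vr}\left[ \frac{\sqrt\nu}{\omega^2}|\Grad_\Gamma P|^2 + \frac{\sqrt D\,\alpha^2\vt}{c_p}P^2 - \frac{\alpha D}{\omega^2(\sqrt\nu + \sqrt D)}\, P\,\Grad_\Gamma P\cdot\Grad_\Gamma\vtB \right] \D S .
\end{equation}

\begin{Theorem}[\bf Growth rate of sound waves]\label{T3}
Consider any smooth rest state at which \eqref{h1} holds. Let $\omega^2$, $\omega > 0$, be a simple eigenvalue of \eqref{ac}, with a real eigenfunction $P$ normalized by $\intO{mP^2} = 1$. Then, for all small $\ep$, problem \eqref{l3} has a non--zero smooth solution with
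\[
\lambda = i\omega - \ep(1+i)\sqrt{\omega/8}\, J[P] + o(\ep).
\]
\end{Theorem}

The first two terms in \eqref{J} are the viscous and thermal damping at the wall. The third has no sign. For a tube, \eqref{J} reduces to the boundary layer expression used in thermoacoustics, cf.\ \cite{Sw}.

\section{Proof of Theorem \ref{T3}}\label{B}

\subsection{Compactness}

In this section $U = (\Pi,\vu,\tau)$ and $\Psi = (\phi,\vv,\psi)$ belong to the complex space $\mathcal V = L^2 \times W^{1,2}_0 \times W^{1,2}_0$, with the norm
\[
\|U\|_\ep^2 = \|U\|^2_{L^2} + \ep^2\|\Grad\vu\|^2_{L^2} + \ep^2\|\Grad\tau\|^2_{L^2}.
\]
The bilinear form associated with \eqref{l3} is
\begin{align*}
\mathfrak a_\lambda(U,\Psi) &= \lambda\, \mathfrak m(U,\Psi) + \intO{\Big[(\Div\vu - \alpha\vu\cdot\Grad\vt)\phi - \Pi\Div\vv + \vr c_p\psi\, \vu\cdot\Grad\vt\Big]}\\
&\quad + \ep^2\intO{\Big[\bS(\Grad\vu):\Grad\vv + \Grad(\kappa\tau)\cdot\Grad\psi\Big]},\\
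\mathfrak m(U,\Psi) &= \intO{\Big[(\beta\Pi - \alpha\tau)\phi + \vr\vu\cdot\vv + (\vr c_p\tau - \alpha\vt\Pi)\psi\Big]}.
\end{align*}
It defines an operator $\mathcal A_\ep(\lambda) : \mathcal V \to \mathcal V^*$. For $\IM\lambda > 0$ this operator is Fredholm of index zero. Indeed, once $\Pi$ is eliminated, the principal part of the velocity equation is $\intO{[\ep^2\bS(\Grad\vu):\Grad\Ov\vu + (\lambda\beta)^{-1}|\Div\vu|^2]}$, which is coercive after multiplication by a suitable unimodular constant. The coupling terms are compact. Elements of the kernel are smooth by elliptic regularity.

\begin{Lemma}\label{L3}
Let $\ep_n \to 0$, $\lambda_n \to \lambda$, $\IM\lambda > 0$, $\|U_n\|_{\ep_n} = 1$, and let $\mathcal A_{\ep_n}(\lambda_n)U_n \to 0$ in the dual norm. Then a subsequence of $U_n$ converges weakly in $L^2$ to $(\Pi,\vu,\tau)$, where $\Pi \neq 0$ solves \eqref{ac} with $\omega^2$ replaced by $-\lambda^2$, and $\lambda\vr\vu = -\Grad\Pi$.
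\end{Lemma}

\begin{proof}
By the first equation, $\Div\vu_n$ is bounded in $L^2$. By the second, $\Grad\Pi_n + \lambda_n\vr\vu_n \to 0$ in $W^{-1,2}$. Ne\v{c}as' inequality shows that $\Pi_n$ is precompact in $L^2$. A weak limit of $U_n$ solves \eqref{l3} with $\ep = 0$ and the boundary condition $\vu\cdot\vn = 0$. Adding to the first equation $\alpha/(\vr c_p)$ times the third we get $\lambda m\Pi + \Div\vu = 0$, whence \eqref{ac}.

Suppose $\Pi = 0$. Then $\Pi_n \to 0$ strongly, and the test function $(0,\Ov\vu_n,0)$ gives
\[
\lambda_n\intO{\vr|\vu_n|^2} + \ep_n^2\intO{\bS(\Grad\vu_n):\Grad\Ov\vu_n} \to 0.
\]
Taking the imaginary part and then the real part, we see that $\vu_n$ and $\ep_n\Grad\vu_n$ tend to zero in $L^2$. The test function $(0,0,\kappa\Ov\tau_n)$ now gives the same for $\tau_n$. This contradicts $\|U_n\|_{\ep_n} = 1$.
\end{proof}

\subsection{Boundary layers for the adjoint problem}

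Put $\lambda = i\omega$. For smooth $\Psi \in \mathcal V$ we have $\mathfrak a_\lambda(U,\Psi) = \intO{(\Pi R_1 + \vu\cdot \mathbf{R}_2 + \tau R_3)}$, where
\begin{align*}
R_1 &= \lambda\beta\phi - \lambda\alpha\vt\psi - \Div\vv,\\
\mathbf{R}_2 &= \lambda\vr\vv - \Grad\phi + (\vr c_p\psi - \alpha\phi)\Grad\vt - \ep^2\Div\bS(\Grad\vv),\\
R_3 &= \lambda(\vr c_p\psi - \alpha\phi) - \ep^2\kappa\Delta\psi.
\end{align*}
For $\ep = 0$, these expressions vanish on
\[
\Psi_0 = \Big(P,\ \frac{\Grad P}{\lambda\vr},\ \gamma P\Big), \qquad \gamma = \frac{\alpha}{\vr c_p}.
\]
Let $z = {\rm dist}(x,\Gamma)$, $Z = z/\ep$, $k_v = \sqrt{\lambda/\nu}$, and $k_t = \sqrt{\lambda/D}$, the roots having positive real parts. At each point of $\Gamma$, let $\vV(Z)$ be the decaying tangential solution of
\begin{equation}\label{b1}
\lambda\vr\vV - \mu\,\partial_Z^2\vV = \alpha P e^{-k_tZ}\Grad_\Gamma\vt, \qquad \vV(0) = -\frac{\Grad_\Gamma P}{\lambda\vr},
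\end{equation}
and let
\[
W(Z) = \int_Z^\infty\Big(\Div_\Gamma\vV(Z') - \lambda\alpha\vt\gamma P e^{-k_tZ'}\Big)\D Z'.
\]
Both are smooth and decay exponentially with their derivatives, also where $k_v = k_t$. Choose a smooth field $\vv_1$ with $\vv_1|_\Gamma = W(0)\vn$, and set
\[
\Psi_\ep = \Psi_0 + \Big(\ep\,\frac{\alpha P\,\partial_z\vt}{k_t}e^{-k_tZ},\ \ \vV + \ep W\Grad z,\ \ -\gamma Pe^{-k_tZ}\Big) + (0,\ep\vv_1,0).
\]
The layer terms are evaluated at the nearest point of $\Gamma$ and cut off outside a fixed neighbourhood of $\Gamma$. Then $\Psi_\ep \in \mathcal V$ and $\Psi_\ep \to \Psi_0$ in $L^2$.

The layer terms of order one cancel. In $R_3$ this follows from the choice of $k_t$, in the tangential part of $\mathbf R_2$ from \eqref{b1}, in its normal part from the correction of $\phi$, and in $R_1$ from the choice of $W$. Here we use that $\vV\cdot\Grad z = 0$. Apart from the contribution of $\ep\vv_1$, what remains is $O(\ep e^{-cZ} + \ep^2)$, which is $O(\ep^{3/2})$ in $L^2$. Thus
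\begin{equation}\label{b2}
\mathfrak a_{i\omega}(U,\Psi_\ep) = \ep\intO{\big(-\Pi\Div\vv_1 + i\omega\vr\,\vu\cdot\vv_1\big)} + O(\ep^{3/2})\|U\|_{L^2}.
\end{equation}

Multiplying \eqref{b1} by $1 - e^{-k_vZ}$ and integrating, we find
\[
\int_0^\infty\vV\D Z = \frac{\vV(0)}{k_v} + \frac{\alpha P k_v\Grad_\Gamma\vt}{\lambda\vr k_t(k_t+k_v)} = \frac{\sqrt\lambda}{\vr\omega^2}\Big(\sqrt\nu\,\Grad_\Gamma P - \frac{\alpha D P\,\Grad_\Gamma\vt}{\sqrt\nu+\sqrt D}\Big).
\]
Integration by parts on $\Gamma$ then yields
\begin{equation}\label{b3}
\int_\Gamma P\,W(0)\D S = -\sqrt{i\omega}\,J[P].
\end{equation}

\subsection{Conclusion}

Take a small disc centered at $i\omega$. By Lemma \ref{L3} and the Fredholm property, $\mathcal A_\ep(\lambda)^{-1}$ exists and is bounded on its boundary, uniformly for small $\ep$. If $\mathcal A_\ep(\lambda)$ were invertible in the whole disc along a sequence $\ep \to 0$, the maximum principle would bound $\mathcal A_\ep(i\omega)^{-1}$ and hence its transpose. This is impossible by \eqref{b2}. Therefore \eqref{l3} has solutions $U_\ep$ with $\|U_\ep\|_\ep = 1$ and $\lambda_\ep \to i\omega$.

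By Lemma \ref{L3} and simplicity, along subsequences $U_\ep$ tends weakly to a non--zero multiple of $U_0$, whose first two components are $P$ and $-\Grad P/(i\omega\vr)$. We compute
\[
\mathfrak m(U_0,\Psi_0) = \intO{\Big(mP^2 + \frac{|\Grad P|^2}{\omega^2\vr}\Big)} = 2.
\]
For $U = U_0$, the integral in \eqref{b2} equals $-\intO{\Div(P\vv_1)} = \sqrt{i\omega}\,J[P]$ by \eqref{b3}. Dividing
\[
0 = \mathfrak a_{\lambda_\ep}(U_\ep,\Psi_\ep) = (\lambda_\ep - i\omega)\,\mathfrak m(U_\ep,\Psi_\ep) + \mathfrak a_{i\omega}(U_\ep,\Psi_\ep)
\]
by $\ep$, we conclude that $(\lambda_\ep - i\omega)/\ep \to -\frac12\sqrt{i\omega}\,J[P]$. Theorem \ref{T3} is proved.

\section{Proof of Theorem \ref{T1}}\label{R}

Fix a small $\delta > 0$. We shall find $H \in \cH_\delta$ and a simple eigenvalue of \eqref{ac} with $J[P] < 0$.

\subsection{Rapidly oscillating wall temperature}

Let $H_0 \in \cH_\delta$, and let $\Lambda > 0$ be an eigenvalue of \eqref{ac} for $H = H_0$, with real eigenspace $\cE$. We write $a_0 = a(H_0)$ and $m_0 = m(H_0)$.

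Near a point $x_0 \in \Gamma$, choose an isothermal parametrization $y' \mapsto X(y')$ of $\Gamma$, with metric $\ell(y')^2|\mathrm{d} y'|^2$. In the coordinates $y = (y',y_3)$ given by $x = X(y') - y_3\ell(y')\vn$, the Euclidean metric is $\ell(y')^2\,\mathbb I + O(y_3)$.

Let $\zeta(y')$ be smooth with compact support in the chart. Let $g$ be a real trigonometric polynomial with zero mean on $\mathbb T^2 = (R/2\pi Z)^2$, and let $\hg(\xi)$ be its decaying harmonic extension to $\mathbb T^2\times(0,\infty)$. We denote by $\langle\cdot\rangle$ the mean over $\xi' \in \mathbb T^2$. Functions of $(y',Ny)$ that decay in the last variable are tacitly multiplied by a fixed cut--off in $y_3$. We shall use the trace estimate
\begin{equation}\label{r0}
\int e^{-Ny_3/2}|\varphi|\D y \lesssim N^{-1}\|\varphi\|_{W^{1,2}(\Omega)}.
\end{equation}

Let $h_N$ be the harmonic function in $\Omega$ with the boundary values $\zeta(y')g(Ny')$. Then
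\begin{equation}\label{r1}
|h_N - \zeta\hg(Ny)| \lesssim N^{-1}, \qquad \|\Grad h_N\|_{L^2} \lesssim N^{1/2}, \qquad \|\Grad h_N\|_{L^\infty} \lesssim N.
\end{equation}
Indeed, the Laplacian of $\zeta\hg(Ny)$ is $O(Ne^{-cNz})$, where $z$ is a smooth positive function in $\Omega$ equal to ${\rm dist}(x,\Gamma)$ near $\Gamma$. The first bound follows by comparison with a multiple of $N^{-1}(1 - e^{-cNz} + \psi_0)$, where $-\Delta\psi_0 = 1$ and $\psi_0|_\Gamma = 0$. The second is the Dirichlet principle. The third follows from the Schauder estimate and interpolation.

We consider
\[
H_N = H_0 + \sigma h_N, \qquad a_N = a(H_N), \qquad m_N = m(H_N).
\]
By the maximum principle, $H_N \in \cH_\delta$ for all $N$ if $|\sigma|$ is small. The constants below are independent of $\sigma$ and $N$.

\paragraph{Correctors.} Let $f(\xi)$ be smooth, with all derivatives $O(e^{-\xi_3/2})$, and let $\int_0^\infty\langle f\rangle\D\xi_3 = 0$. Expanding in a Fourier series, one sees that
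\begin{equation}\label{r2}
\Delta w = f, \qquad \partial_3w|_{\xi_3=0} = 0
\end{equation}
has a unique solution with the same decay, depending linearly and boundedly on $f$.

Fix $P \in \cE$. For each $y'$, let $\ve = \Grad_yP(y',0)$, which is a horizontal vector, and define $b \neq 0$ and $c$ by
\[
\log a\big(H_0(y',0) + t\big) = \log a_0(y',0) + bt + ct^2 + O(t^3).
\]
Let $\chi_1$, $\chi_2$ be the solutions of \eqref{r2} given by
\begin{equation}\label{r3}
\Delta\chi_1 = -b\,\ve\cdot\Grad\hg, \qquad \Delta\chi_2 = -2c\,\hg\,\ve\cdot\Grad\hg - b\,\Grad\hg\cdot\Grad\chi_1.
\end{equation}
Both right--hand sides have zero integral; for the last term, integrate by parts and use the first equation. If $\hg_k$ is the part of $\hg$ with wave vector $k$, then
\begin{equation}\label{r4}
\chi_1 = b\sum_k\frac{1+|k|\xi_3}{2|k|^2}\,\ve\cdot\Grad\hg_k, \qquad \mbox{and so} \qquad \Delta_{\xi'}\chi_1|_{\xi_3=0} = -\frac b2\,\ve\cdot\Grad g.
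\end{equation}
We put
\[
\chi = \sigma\zeta\chi_1 + \sigma^2\zeta^2\chi_2, \qquad \Pa = P + N^{-1}\chi(y',Ny).
\]

\begin{Lemma}\label{L4}
As $N \to \infty$, the eigenvalues of \eqref{ac} for $H_N$ converge to those for $H_0$, with multiplicities. Let $\cE_N$ be the span of the eigenfunctions whose eigenvalues tend to $\Lambda$. For large $N$ there is $P_N \in \cE_N$ such that
\begin{equation}\label{r5}
\|P_N - \Pa\|_{W^{1,2}(\Omega)} \lesssim |\sigma|^3N^{-1/2} + N^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}
The coefficients are bounded above and below, and they converge in $L^2$. By Rellich's theorem the resolvents converge in the operator norm on $L^2$, which gives the first claim.

Let $A(y',\xi) = a(H_0(y',0) + \sigma\zeta\hg)$. By \eqref{r3},
\[
\Div_\xi\big(A(\ve + \Grad_\xi\chi)\big) = A\big(\Delta_\xi\chi + \Grad_\xi\log A\cdot(\ve + \Grad_\xi\chi)\big) = O(|\sigma|^3e^{-\xi_3/2}),
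\]
and the same bound holds for the derivatives. This function has zero integral. Let $w$ be the corresponding solution of \eqref{r2}. The field
\[
\Sigma = A(\ve + \Grad_\xi\chi) - a_0(y',0)\ve - \Grad_\xi w
\]
decays exponentially, $\Div_\xi\Sigma = 0$, and $\Sigma_3 = 0$ for $\xi_3 = 0$. Using \eqref{r1} and $y_3e^{-Ny_3/2} \lesssim N^{-1}$, we get for any $\varphi \in W^{1,2}(\Omega)$
\[
\intO{(a_N\Grad\Pa - a_0\Grad P)\cdot\Grad\varphi} = \int\ell\,(\Sigma + \Grad_\xi w)(y',Ny)\cdot\Grad_y\varphi\D y + O(N^{-1})\|\varphi\|_{W^{1,2}}.
\]
The term with $w$ is $O(|\sigma|^3N^{-1/2})\|\varphi\|_{W^{1,2}}$. In the term with $\Sigma$ we integrate by parts. Only derivatives in the slow variables remain, and \eqref{r0} applies. Finally, $m_N\Pa - m_0P = O(e^{-Ny_3/2} + N^{-1})$. Therefore
\[
\Big|\intO{\big(a_N\Grad\Pa\cdot\Grad\varphi - \Lambda m_N\Pa\varphi\big)}\Big| \lesssim \big(|\sigma|^3N^{-1/2} + N^{-1}\big)\|\varphi\|_{W^{1,2}}.
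\]
Let $P_N$ be the projection of $\Pa$ onto $\cE_N$, orthogonal with the weight $m_N$. All other eigenvalues stay away from $\Lambda$, so expansion in eigenfunctions gives \eqref{r5}.
\end{proof}

\subsection{A simple eigenvalue}

Symmetric containers have multiple eigenvalues. In a ball, moreover, the radial modes are constant on the wall, and for such modes the last term in \eqref{J} vanishes. A preliminary perturbation removes both obstacles.

\begin{Lemma}\label{L5}
There is $H_0 \in \cH_\delta$ for which \eqref{ac} has a simple positive eigenvalue whose eigenfunction satisfies $\Grad_\Gamma P \not\equiv 0$.
\end{Lemma}

\begin{proof}
Call an eigenspace \emph{active} if it contains a function that is not locally constant on $\Gamma$. Active eigenspaces exist because the eigenfunctions span $W^{1,2}(\Omega)$, and their eigenvalues are positive. Choose $H_0 \in \cH_\delta$ and an active eigenspace $\cE$ whose dimension is minimal among all such pairs. Suppose $\dim\cE \geq 2$.

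Take $P \in \cE$ and $x_0 \in \Gamma$ with $\Grad_\Gamma P(x_0) \neq 0$. Rotate the chart so that
\begin{equation}\label{r6}
\partial_1P(x_0) \neq 0, \qquad \partial_2P(x_0) = 0.
\end{equation}
Since $P_N \to P$ in $L^2(\Gamma)$, the space $\cE_N$ contains an active eigenspace for large $N$. By minimality, $\cE_N$ is itself an eigenspace, with a single eigenvalue $\Lambda_N$.

Now let $P \in \cE$ be arbitrary with $\intO{m_0P^2} = 1$. Testing the equations for $P_N$ and $P$ on each other we get
\begin{equation}\label{r7}
(\Lambda_N - \Lambda)\intO{m_NP_NP} = \intO{(a_N - a_0)\Grad P_N\cdot\Grad P} - \Lambda\intO{(m_N - m_0)P_NP}.
\end{equation}
We expand the coefficients in $\sigma h_N$. If $q$ is smooth, then $\intO{h_Nq} = O(N^{-2})$. To see this, write $q = \Delta\psi$ with $\psi|_\Gamma = 0$, use Green's formula, and integrate by parts on $\Gamma$, recalling $\langle g\rangle = 0$. This disposes of the terms linear in $\sigma$. For the others we use \eqref{r1}, \eqref{r5}, and $\|h_N\|_{L^2} \lesssim N^{-1/2}$. The right--hand side of \eqref{r7}, multiplied by $N$, equals $\sigma^2B_g[P] + O(|\sigma|^3) + o(1)$ as $N \to \infty$, where
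\[
B_g[P] = \int\zeta^2\int_0^\infty\Big[\ell a'\,\ve\cdot\langle\hg\,\Grad_\xi\chi_1\rangle + \frac12\big(\ell a''|\ve|^2 - \Lambda\ell^3m''P^2\big)\langle\hg^2\rangle\Big]\D\xi_3\D y',
\]
and $a'$, $a''$, $m''$ are evaluated at $H_0(y',0)$. As $\Lambda_N$ does not depend on $P$, we may let $N \to \infty$ and then $\sigma \to 0$ to see that $B_g$ is constant on the unit sphere of $\cE$.

For $g = \cos\xi_j$, $j = 1,2$, formula \eqref{r4} gives $\int_0^\infty\ve\cdot\langle\hg\,\Grad_\xi\chi_1\rangle\D\xi_3 = -\frac{3}{16}b\,(\partial_jP)^2$, while $\langle\hg^2\rangle$ does not depend on $j$. Subtracting, we find that
\[
\int\zeta^2\ell a_0b^2\big((\partial_1P)^2 - (\partial_2P)^2\big)\D y'
\]
is constant on the unit sphere of $\cE$. Letting $\zeta^2$ concentrate at $x_0$, we get the same for $(\partial_1P(x_0))^2 - (\partial_2P(x_0))^2$. As $\dim\cE \geq 2$, each of the two linear functionals vanishes at some point of the sphere. The constant is therefore zero, which contradicts \eqref{r6}.
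\end{proof}

\subsection{The ratchet}

Let $H_0$, $\Lambda$, $P$ be given by Lemma \ref{L5}. Choose $x_0$ and the chart so that $P\partial_1P(x_0) \neq 0$. For large $N$, the function $P_N$ is an eigenfunction for a simple eigenvalue $\Lambda_N \to \Lambda$. We compute $J[P_N]$.

\paragraph{The damping terms.} The gradient of $\Pa$ is bounded, so \eqref{r1} and \eqref{r5} give
\[
\|\Grad a_N\cdot\Grad P_N\|_{L^2} \lesssim \|\Grad a_N\|_{L^2} + \|\Grad a_N\|_{L^\infty}\|\Grad(P_N - \Pa)\|_{L^2} \lesssim N^{1/2}.
\]
The $W^{2,2}$ estimate for the Neumann Laplacian and the trace inequality yield
\begin{equation}\label{r8}
\|\Grad P_N\|^2_{L^2(\Gamma)} \lesssim \|P_N\|_{W^{1,2}}\|P_N\|_{W^{2,2}} \lesssim N^{1/2}.
\end{equation}
Let $\Phi = \Phi(H)$ satisfy $\Phi' = \alpha D/(\vr\kappa(\sqrt\nu + \sqrt D))$. Note that $\Phi' \neq 0$. Put
\[
G(y',\xi') = \Phi\big(H_0 + \sigma\zeta g(\xi')\big) - \Phi(H_0), \qquad G_N(y') = G(y',Ny').
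\]
Using \eqref{r8} and the conformal invariance of the Dirichlet integral on $\Gamma$, we get
\begin{equation}\label{r9}
J[P_N] = -\frac{I_N}{\Lambda_N} + O(N^{1/2}), \qquad I_N = \int P_N\Grad_{y'}P_N\cdot\Grad_{y'}G_N\D y'.
\end{equation}

\paragraph{The driving term.} With $d_N = P_N - \Pa$ we have
\[
P_N\Grad P_N - \Pa\Grad\Pa = d_N\Grad P_N + \Pa\Grad d_N.
\]
By \eqref{r5} and \eqref{r8}, the first term contributes $O(N^{-1/2}N^{1/4}N)$ to $I_N$. By interpolation between $L^2$ and $W^{1,2}$, the norm of $\Pa\Grad_{y'}G_N$ in $W^{1/2,2}(\Gamma)$ is $O(|\sigma|N^{3/2})$. Since $\|d_N\|_{W^{1/2,2}(\Gamma)} \lesssim \|d_N\|_{W^{1,2}(\Omega)}$, the second term contributes $O(\sigma^4N + N^{1/2})$. Averaging over the fast variable in the remaining integral, and using $\langle\Grad_{\xi'}G\rangle = 0$, we obtain
\[
I_N = N\int P\,\big\langle\Grad_{\xi'}\chi\cdot\Grad_{\xi'}G\big\rangle\big|_{\xi_3=0}\D y' + O(\sigma^4N + N^{3/4}).
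\]
Here $G = \sigma\zeta\Phi'g + \frac12\sigma^2\zeta^2\Phi''g^2 + O(|\sigma|^3)$. By \eqref{r4}, for $j = 1,2$,
\[
\big\langle\Grad_{\xi'}\chi_1\cdot\Grad_{\xi'}g^j\big\rangle\big|_{\xi_3=0} = \frac b2\langle g^j\,\ve\cdot\Grad g\rangle = 0.
\]
Hence only $\chi_2$ contributes at the third order:
\begin{equation}\label{r10}
I_N = N\sigma^3\int\zeta^3\Phi'(H_0)\,P\,T\D y' + O(\sigma^4N + N^{3/4}), \qquad T = \big\langle\Grad_{\xi'}\chi_2\cdot\Grad_{\xi'}g\big\rangle\big|_{\xi_3=0}.
\end{equation}
We have $T = \langle\chi_2\,\partial_3^2\hg\rangle|_{\xi_3=0}$. Green's formula with the harmonic function $\partial_3\hg$ gives
\begin{equation}\label{r11}
T = \int_0^\infty\langle\partial_3\hg\,\Delta\chi_2\rangle\D\xi_3 = -\int_0^\infty\Big\langle\partial_3\hg\,\big(2c\,\hg\,\ve\cdot\Grad\hg + b\,\Grad\hg\cdot\Grad\chi_1\big)\Big\rangle\D\xi_3 .
\end{equation}

\paragraph{The pattern.} For $n \in \{0,1\}$ we take
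\begin{equation}\label{r12}
g = \cos\xi_1\cos n\xi_2 + \sin2\xi_1 .
\end{equation}
The quantity $T$ is linear in $\ve$. It vanishes for $\ve = (0,1,0)$, since $g$ is even in $\xi_2$. Let $\ve = (1,0,0)$ and $l = \sqrt{1+n^2}$. Then $\hg = g_1 + g_2$ and $\chi_1 = b(\psi_1 + \psi_2)$, where
\[
g_1 = \cos\xi_1\cos n\xi_2\,e^{-l\xi_3}, \quad g_2 = \sin2\xi_1\,e^{-2\xi_3}, \quad \psi_1 = \frac{1+l\xi_3}{2l^2}\,\partial_1g_1, \quad \psi_2 = \frac{1+2\xi_3}{8}\,\partial_1g_2.
\]
Only products with two factors of index $1$ and one of index $2$ have a non--zero mean. Put $w_n = \langle\cos^2n\xi_2\rangle$ and $\mathfrak e = w_ne^{-2(1+l)\xi_3}$. Using $\langle\cos^2\xi_1\cos2\xi_1\rangle = \langle\sin\xi_1\cos\xi_1\sin2\xi_1\rangle = \frac14$, we compute
\begin{align*}
\langle\hg\,\partial_1\hg\,\partial_3\hg\rangle &= \mathfrak e\,\frac{2-l}{4},\\
\langle\partial_3g_1\,\Grad g_1\cdot\Grad\psi_2\rangle &= -\mathfrak e\Big[\frac{l(1+2\xi_3)}{8} + \frac{l^2\xi_3}{4}\Big],\\
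\langle\partial_3g_1\,\Grad g_2\cdot\Grad\psi_1\rangle &= \mathfrak e\Big[\frac{1+l\xi_3}{4l} + \frac{l\xi_3}{4}\Big],\\
\langle\partial_3g_2\,\Grad g_1\cdot\Grad\psi_1\rangle &= -\mathfrak e\Big[\frac{(1+l\xi_3)(2-l^2)}{4l^2} - \frac{l\xi_3}{4}\Big].
\end{align*}
The last three lines add up to $\mathfrak e\,(2-l)\big[\frac{l^2-2}{8l^2} + \frac{(l^2-1)\xi_3}{4l}\big]$. Integrating in \eqref{r11} we get, for $\ve = \Grad_y P(y',0)$,
\begin{equation}\label{r13}
T = -\frac{w_n(2-l)}{8(1+l)}\Big[2c + \frac{2l^2-l-2}{2l^2}\,b^2\Big]\,\partial_1P .
\end{equation}
The bracket equals $2c - \frac12b^2$ for $n = 0$, and $2c + \frac{2-\sqrt2}{4}b^2$ for $n = 1$. As $b \neq 0$, these two numbers cannot both vanish at $x_0$.

We now fix the parameters. First, choose $n$ so that $T(x_0) \neq 0$. Second, choose $\zeta \geq 0$, $\zeta \not\equiv 0$, supported so close to $x_0$ that the integral in \eqref{r10} is non--zero. Third, choose $\sigma$ with the sign of this integral, and so small that the error $O(\sigma^4N)$ is at most half of the leading term. Then \eqref{r9} and \eqref{r10} show that
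\[
J[P_N] \to -\infty \quad \mbox{as } N \to \infty.
\]
Finally, fix $N$ with $J[P_N] < 0$ and take $H = H_N \in \cH_\delta$. Since $\delta$ is arbitrary, part (a) of Theorem \ref{T1} follows from Theorem \ref{T3}.

\subsection{The linear problem with transport}

The term $\vu\cdot\Grad r$ does not belong to $F(I)$, so it cannot be treated as a perturbation in \eqref{l1}. We keep it in the linear problem. Let $E$ and $F$ be the spaces of functions on $R\times\Omega$ with the norms $\sup_t\|\cdot\|_{E(t,t+1)}$ and $\sup_t\|\cdot\|_{F(t,t+1)}$. We say that a sequence in $E$ converges \emph{weakly} if it is bounded and converges in $L^2_{\rm loc}(R;L^2(\Omega))$. Closed balls of $E$ are compact for this convergence.

\begin{Lemma}\label{L6}
Let $A = \cL - B$ be stable, where $B$ is a multiple of the identity or an operator of the form $\sum_{j=1}^M\varphi_j\intO{U\cdot\psi_j}$ with smooth $\varphi_j$, $\psi_j$. Let $\omega > 0$. If $(0,\vv,0)$ is small in $E$, then for any $f \in F$ the equation
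\begin{equation}\label{n1}
\omega\,\partial_tU + \vv\cdot\Grad U = AU + f
\end{equation}
has a unique solution $U = \cS_\vv f$ in $E$, and $\|U\|_E \leq C\|f\|_F$. The constants are locally uniform in $\omega$, $\ep$, and $H \in C^\infty(\Ov\Omega)$. For the weak convergence, $U$ depends continuously on $\vv$, $f$, and these parameters.
\end{Lemma}

\begin{proof}
We may take $\omega = 1$. Let $\cX_\gamma = (\cX,\cD)_{5/6,6}$ be the trace space. The semigroup is analytic and $A$ is stable, so $\|e^{tA}\|_{\cX_\gamma\to\cX_\gamma} \leq C_0e^{-ct}$.

Fix $T > 0$, and let $Y(t,\cdot)$ be the flow of $\vv$ on $[t_0,t_0+T]$ with $Y(t_0,\cdot) = {\rm id}$. It fixes $\Gamma$ pointwise, and $\|Y - {\rm id}\|_{W^{2,6}} \leq C(T)\|\vv\|_E$. If this is small, composition with $Y$ and $Y^{-1}$ is bounded on $\cX$, $\cD$, and $\cX_\gamma$ by a constant $C_1$ independent of $T$. The function $V = U\circ Y$ satisfies
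\[
\partial_tV = A_YV + f\circ Y, \qquad A_YV = \big(A(V\circ Y^{-1})\big)\circ Y.
\]
Moreover, $U \in E(t_0,t_0+T)$ solves \eqref{n1} if and only if $V \in L^6(\cD)\cap W^{1,6}(\cX)$ solves this equation. As $W^{1,6}(\Omega)$ is an algebra embedded in $L^\infty(\Omega)$, the chain rule gives
\[
\|A_Y - A\|_{\cD\to\cX} \lesssim \|Y - {\rm id}\|_{W^{2,6}}.
\]
By Lemma \ref{L1} and a Neumann series, the initial value problem on $[t_0,t_0+T]$ is uniquely solvable, with
\[
\|U(t_0+T)\|_{\cX_\gamma} \leq C_1\big(C_0e^{-cT} + C(T)\|\vv\|_E\big)\|U(t_0)\|_{\cX_\gamma} + C(T)\|f\|_F.
\]
We choose $T$ large and then $\vv$ small, so that the first coefficient is at most $\frac12$. Then there is exactly one bounded sequence $(U(jT))_{j \in Z}$ compatible with the equation. This gives existence, uniqueness, and the estimate.

If $\vv_n \to \vv$ weakly, then $\vv_n \to \vv$ locally uniformly. We can therefore pass to the limit in \eqref{n1}, and continuity follows from uniqueness.
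\end{proof}

\subsection{Conclusion, nonlinear instability}

Let $\lambda$ be an eigenvalue of $\cL$ with the largest real part $s_0 > 0$. Take a smooth eigenfunction $U_\lambda$ with $\RE U_\lambda \neq 0$, and put $U_1 = d\,\RE(e^{\lambda t}U_\lambda)$, where $d > 0$ is small. Let $\zeta(t)$ be smooth, equal to $1$ for $t \leq 0$ and to $0$ for $t \geq 1$. For $\|W\|_E \leq d$ define $U = \zeta\,(U_1 + e^{2s_0t}W)$, with velocity component $\vu$, and consider the map
\[
W \mapsto \cS_\vu\Big[e^{-2s_0t}\big(\cN(U) - \zeta\,\vu\cdot\Grad U_1\big)\Big], \qquad A = \cL - 2s_0, \quad \omega = 1.
\]
Since $\|U\|_{E(t,t+1)} \lesssim de^{s_0t}$, estimate \eqref{l2} and Lemma \ref{L6} show that the image has norm $O(d^2)$. The map is weakly continuous, so it has a fixed point by the Schauder--Tychonoff theorem. The corresponding $U$ solves \eqref{l1} for $t \leq 0$, decays as $t \to -\infty$, and satisfies $U(0) = d\,\RE U_\lambda + O(d^2) \neq 0$. Theorem \ref{T1} is proved.

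\section{Proof of Theorem \ref{T2}}\label{P}

Let $H$ correspond to $\vtB$, with $\delta$ so small that Lemma \ref{L2} applies with $\ep_0 = 1$. Then $\cL$ is stable for $L \leq 1$, and $L_0 > 1$. For $\sigma \in [0,1]$, define $\cL_\sigma$ and $\cN_\sigma$ as follows. In part (a) we keep $H$ and take $\ep^2 = 1 - \sigma + \sigma/L_0$. In part (b) we keep $\ep^2 = 1/L$ and replace $H$ by $\sigma H$. In both cases:
\begin{itemize}
\item $\sigma \mapsto \cL_\sigma$ is real analytic with values in the bounded operators from $\cD$ to $\cX$;
\item $\cL_0$ is stable, and $0$ is not an eigenvalue of any $\cL_\sigma$, by Lemma \ref{L2};
\item $\cL_1$ has an eigenvalue with positive real part, by Theorem \ref{T1}.
\end{itemize}
These are the only spectral facts we use.

\subsection{The critical parameter}

Let $s(\sigma)$ be the largest real part of the spectrum of $\cL_\sigma$, and let $\sigma_* = \inf\{\sigma \mid s(\sigma) > 0\}$. By Lemma \ref{L1} and perturbation theory \cite{Ka}, the conditions $s < 0$ and $s > 0$ are open. Thus $\sigma_* \in (0,1)$ and $s(\sigma_*) = 0$.

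Suppose $s(\sigma_0) = 0$. For $\sigma$ near $\sigma_0$, let $\lambda_j(\sigma)$ be the finitely many eigenvalues issuing from the imaginary ones of $\cL_{\sigma_0}$. The rest of the spectrum stays in the open left half--plane. The symmetric function
\[
\mathcal Q(\sigma) = \prod_{j,k}\big(\lambda_j(\sigma) + \lambda_k(\sigma)\big)
\]
is analytic. It is non--zero if $s(\sigma) < 0$. As $\cL_\sigma$ is real, it vanishes if there is an imaginary eigenvalue.

It follows that $\{\sigma \leq \sigma_* \mid s(\sigma) = 0\}$ is finite. Otherwise, take for $\sigma_0 > 0$ its smallest accumulation point. There are stable values arbitrarily close to $\sigma_0$ on the left, so $\mathcal Q \not\equiv 0$ and its zeros are isolated, a contradiction.

In particular, $\mathcal Q \not\equiv 0$ near $\sigma_*$. For $\sigma \neq \sigma_*$ close to $\sigma_*$, there are therefore no imaginary eigenvalues. The operator is stable on the left of $\sigma_*$, and it has a constant positive number of eigenvalues with $\RE\lambda > 0$ on the right. We fix an eigenvalue $i\omega_*$ of $\cL_{\sigma_*}$, $\omega_* > 0$, from which at least one of them issues.

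Let $\mathcal P$ be the spectral projection of $\cL_{\sigma_*}$ for its imaginary eigenvalues. Then $\cL_{\sigma_*} - \mathcal P$ is stable. Smooth functions are dense in $\cX$ and, by reflexivity, in $\cX^*$. We can thus approximate $\mathcal P$ in norm by a real finite rank operator $B$ as in Lemma \ref{L6}, so that $A_\sigma = \cL_\sigma - B$ is stable for $\sigma$ near $\sigma_*$. By the Weinstein--Aronszajn formula \cite[Chapter IV]{Ka}, the zeros of
\[
\mathfrak d(\sigma,\lambda) = \det\big(I - (\lambda - A_\sigma)^{-1}B\big), \qquad \RE\lambda \geq 0,
\]
are the eigenvalues of $\cL_\sigma$, counted with algebraic multiplicity.

Consider the rectangle
\[
Q = [\sigma_* - d_1,\sigma_* + d_1]\times[\omega_* - d_2,\omega_* + d_2],
\]
and the sets $Q_k = \{0 \leq \RE\lambda \leq 1,\ |\IM\lambda - k\omega_*| \leq kd_2\}$, $k \geq 1$. The eigenvalues with $\RE\lambda \geq 0$ are uniformly bounded, so only finitely many $k$ matter. Choosing first $d_2$ and then $d_1$ small, we achieve that $\mathfrak d(\sigma,\cdot)$ has no zeros on the top, bottom, and right sides of any $Q_k$ for $|\sigma - \sigma_*| \leq d_1$. Then $\mathfrak d(\sigma,ik\omega) \neq 0$ on $\partial Q$. Let $n_k$ be its winding number along $\partial Q$.

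The function $\mathfrak d$ does not vanish on three lateral faces of the box $[\sigma_* - d_1,\sigma_* + d_1]\times Q_k$, and the fourth one is a copy of $Q$. By the argument principle, for a suitable orientation of $Q$, the number $n_k$ is the number of eigenvalues in $Q_k$ at $\sigma_* + d_1$ minus that at $\sigma_* - d_1$. Consequently,
\begin{equation}\label{n2}
n_k \geq 0 \ \mbox{ for all } k \geq 1, \qquad n_1 > 0.
\end{equation}

\subsection{A topological lemma}

The following is a version of the degree theoretic Hopf theorem, cf.\ \cite{AY}, \cite{IV}. We include the short proof.

\begin{Lemma}\label{L7}
Let $W = W_0\oplus W_1\oplus\dots\oplus W_n$ be a finite dimensional space, where $W_0$ is real and the other summands are complex. Let $e^{it} \in S^1$ act on $W_k$ as multiplication by $e^{ikt}$, and let $S$ be a sphere about the origin for an invariant norm. Let $M(z) = \bigoplus_kM_k(z)$ be linear maps, complex linear for $k \geq 1$, depending continuously on $z$ in a rectangle $Q \subset C$. Suppose that $M_0$ is invertible on $Q$, that $M_k$, $k \geq 1$, are invertible on $\partial Q$, and that the winding numbers of $\det M_k$ along $\partial Q$ are non--negative and not all zero.

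If $f : Q\times S \to W$ is continuous, equivariant, and
\[
\|f(z,U) - M(z)U\| < \|M(z)U\| \quad \mbox{on } (\partial Q\times S)\cup\big(Q\times(S\cap W_0)\big),
\]
then $f$ has a zero.
\end{Lemma}

\begin{proof}
Choose complex coordinates in $W' = \bigoplus_{k\geq1}W_k \cong C^q$, with weights $k_1,\dots,k_q$. Let $\mathbb B$ be the unit ball of $W_0$. For $x \in \mathbb B$ and $w \in S^{2q-1}$, put $y(w) = (w_j^{k_j})_j$, and let $U(x,w)$ be the radial projection of $x + (1-|x|)y(w)$ onto $S$. By equivariance, $f(z,U(x,w))$ is a section of the oriented bundle $W_0\oplus\bigoplus_j\mathcal O(k_j)$ over $Q\times\mathbb B\times CP^{q-1}$. The rank of the bundle equals the dimension of the base.

On the boundary of the base, this section is homotopic through nowhere vanishing sections to $M(z)U(x,w)$, and then to $(M_0(z)x,\,M(z)y(w))$. Loops of invertible complex matrices are classified by the winding number of the determinant. We can therefore deform further to
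\[
\Big(M_0(z)x,\ \big((z - z_j)^{m_j}w_j^{k_j}\big)_{j=1}^q\Big),
\]
where $z_j$ are distinct interior points of $Q$, and the integers $m_j \geq 0$ are not all zero. The zeros of the last section are the points $x = 0$, $z = z_j$, $[w] = [\ve_j]$ with $m_j > 0$. Their indices are $m_j\prod_{i\neq j}k_i$ times the constant sign of $\det M_0$. Hence the relative Euler number is not zero, and $f$ must vanish somewhere.
\end{proof}

\subsection{The fixed point problem}

From now on $E$ and $F$ consist of $2\pi$--periodic functions, and $S^1$ acts by time shifts. Let $E_0 \subset E$ be the space of periodic functions in $L^6(\cD)\cap W^{1,6}(\cX)$. For $z = (\sigma,\omega) \in Q$, let $\cS^z_\vv$ be the operator of Lemma \ref{L6} with $A = A_\sigma$, and define
\[
\cT(z,U) = \cS^z_\vu\big(BU + \cN_\sigma(U)\big), \qquad \cK(z) = \cS^z_0B.
\]
By uniqueness, $\cT$ preserves periodicity and is equivariant. It is weakly continuous for small $U$. If $U = \cT(z,U)$, then $U(\omega t)$ is a periodic solution of \eqref{l1}.

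The operator $B : E \to F$ is compact, and it maps weakly convergent sequences to strongly convergent ones. Thus $\cK(z) : E \to E_0$ is compact and norm continuous in $z$. On the $k$-th Fourier mode it acts as $(ik\omega - A_\sigma)^{-1}B$. Hence there is $c_0 > 0$ such that
\begin{equation}\label{n3}
\|U - \cK(z)U\|_E \geq c_0\|U\|_E \quad \mbox{if } z \in \partial Q, \mbox{ or if } z \in Q \mbox{ and } \partial_tU = 0.
\end{equation}

We claim that, uniformly in $z \in Q$,
\begin{equation}\label{n4}
\|\cT(z,U) - \cK(z)U\|_E = o(\|U\|_E) \quad \mbox{as } \|U\|_E \to 0.
\end{equation}
The contribution of $\cN_\sigma$ is quadratic by \eqref{l2}. Next,
\[
(\cS^z_\vu - \cS^z_0)BU = \big[\cS^z_\vu(\omega\partial_t - A_\sigma) - I\big]\cK(z)U.
\]
The operator in brackets is uniformly bounded from $E_0$ to $E$. If $V \in E_0$ has a smooth density component, this operator maps $V$ to $-\cS^z_\vu(\vu\cdot\Grad V)$, whose norm is at most $C(V)\|U\|_E$. Such $V$ are dense in $E_0$, and the functions $\cK(z)U/\|U\|_E$ lie in a compact subset of $E_0$. This proves \eqref{n4}.

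\subsection{Conclusion, periodic solutions}

We need equivariant finite rank operators $\cR_n$, uniformly bounded on $E$, such that $\cR_n \to I$ strongly on $E_0$ and $\cR_n - I \to 0$ in norm as operators from $E$ to $L^6((0,2\pi)\times\Omega)$.

To construct them, apply the Fej\'er mean of order $n$ in time. In space, apply extension followed by mollification to $r$, and $(I - \Delta/n)^{-1}$ with Dirichlet conditions to $(\vu,\tau)$. These spatial operators are uniformly bounded and tend strongly to the identity on $L^6$, $\cX$, and $\cD$, and each of them is compact on $\cD$. The composite operators thus have all the required properties except finite rank. As $\cD$ has the approximation property, we may replace the spatial operator by a finite rank one, arbitrarily close in the operator norm on $\cD$. On trigonometric polynomials of degree at most $n$, the norm of $E$ is equivalent to the norm of the coefficients in $\cD$. The error can therefore be made smaller than $1/n$ in the operator norm on $E$.

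Let $W^n$ be the finite dimensional space of trigonometric polynomials of degree at most $n$ with values in the range of the spatial operator. Fix a small $d > 0$. We apply Lemma \ref{L7} on the sphere $\|U\|_E = d$ in $W^n$, with
\[
f(z,U) = U - \cR_n\cT(z,U), \qquad M(z) = I - \cR_n\cK(z).
\]
By compactness, $\cR_n\cK(z) \to \cK(z)$ in norm, uniformly in $z$. By \eqref{n3}, for large $n$ the operators on the segment joining $I - \cR_n\cK(z)$ to $I - \cK(z)$ are invertible on each Fourier mode for $z \in \partial Q$, and on the zero mode for $z \in Q$. On each mode they are finite rank perturbations of the identity. Thus $\det M_k$ has the winding number $n_k$, and \eqref{n2} applies. The inequality required in Lemma \ref{L7} follows from \eqref{n3} and \eqref{n4}, with $d$ small independently of $n$. We obtain
\[
z_n \in Q, \qquad U_n = \cR_n\cT(z_n,U_n), \qquad \|U_n\|_E = d.
\]

Along a subsequence, $z_n \to z$ and $U_n \to U$ weakly, and $U = \cT(z,U)$. By Lemma \ref{L6},
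\[
d = \|U_n\|_E \lesssim \|BU_n\|_F + d^2.
\]
As $BU_n \to BU$ strongly in $F$, we get $BU \neq 0$, and so $U \neq 0$. If $U$ were independent of time, \eqref{n3} and \eqref{n4} would give $c_0\|U\|_E \leq o(\|U\|_E)$, which is impossible for small $d$.

Thus $U(\omega t)$ is a non--stationary periodic strong solution for some $(\sigma,\omega) \in Q$. Since $Q$ can be taken arbitrarily small, we get a sequence of such solutions with $\sigma_j \to \sigma_* \in (0,1)$. This proves both parts of Theorem \ref{T2}.

\section{Concluding discussion, the container as a heat engine}

The periodic solutions really move. If $\vu \equiv 0$, then $\vr$ is independent of time. Multiplying \eqref{p3} by $K(\vt) - K(\vt_s)$ and integrating over a period we then get $\vt = \vt_s$, so the solution is stationary. Hence $\vu \not\equiv 0$, and the kinetic energy balance over a period $T$ reads
\[
\int_0^T\intO{p(\vr,\vt)\Div\vu}\D t = \ep^2\int_0^T\intO{\bS(\vt,\Grad\vu):\Grad\vu}\D t > 0.
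\]
The fluid converts a part of the heat flowing through it into mechanical work, without gravity and without moving parts.

The hypotheses on the expansion and on the size are natural. If $\alpha \equiv 0$, the driving term in \eqref{J} disappears, in agreement with the stability of incompressible fluids \cite{DPR}. By Lemma \ref{L2}(b), the size of an unstable container of a given shape must tend to infinity as the oscillation of the wall temperature tends to zero.

We have not determined whether the periodic solutions are stable, nor the smallest size of an unstable container for a given oscillation of $\vtB$. It also remains open whether the rest state attracts all weak solutions in sufficiently small containers when the oscillation of $\vtB$ is large.

\begin{thebibliography}{99}

\bibitem{ABK} A.~Abbatiello, M.~Bul\'\i\v{c}ek, and P.~Kaplick\'y. On the stability of solutions to non-Newtonian Navier--Stokes--Fourier-like systems in the supercritical case. arXiv:2601.16868, 2026.

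\bibitem{ADN} S.~Agmon, A.~Douglis, and L.~Nirenberg. Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II. {\em Comm. Pure Appl. Math.}, 17:35--92, 1964.

\bibitem{AY} J.~C. Alexander and J.~A. Yorke. Global bifurcations of periodic orbits. {\em Amer. J. Math.}, 100:263--292, 1978.

\bibitem{CF} N.~Chaudhuri and E.~Feireisl. Navier--Stokes--Fourier system with Dirichlet boundary conditions. {\em Appl. Anal.}, 101:4076--4094, 2022.

\bibitem{DHP} R.~Denk, M.~Hieber, and J.~Pr\"uss. $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type. {\em Mem. Amer. Math. Soc.}, 166(788), 2003.

\bibitem{DGLM} B.~Desjardins, E.~Grenier, P.-L. Lions, and N.~Masmoudi. Incompressible limit for solutions of the isentropic Navier--Stokes equations with Dirichlet boundary conditions. {\em J. Math. Pures Appl.}, 78:461--471, 1999.

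\bibitem{DPR} M.~Dostal\'\i k, V.~Pr\r{u}\v{s}a, and K.~R. Rajagopal. Unconditional finite amplitude stability of a fluid in a mechanically isolated vessel with spatially non-uniform wall temperature. {\em Contin. Mech. Thermodyn.}, 33, 2021. arXiv:1905.09394.

\bibitem{FLS} E.~Feireisl, Y.~Lu, and Y.~Sun. Unconditional stability of equilibria in thermally driven compressible fluids. {\em Arch. Ration. Mech. Anal.}, 248, 2024. arXiv:2401.01494.

\bibitem{FLSY} E.~Feireisl, M.~Luk\'a\v{c}ov\'a-Medvid'ov\'a, B.~She, and Y.~Yuan. Temperature-driven turbulence in compressible fluid flows. arXiv:2603.28158, 2026.

\bibitem{FN} E.~Feireisl and A.~Novotn\'y. {\em Mathematics of open fluid systems}. Birkh\"auser, Cham, 2022.

\bibitem{FS} E.~Feireisl and A.~\'Swierczewska-Gwiazda. The Rayleigh--B\'enard problem for compressible fluid flows. {\em Arch. Ration. Mech. Anal.}, 247, 2023. arXiv:2110.10198.

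\bibitem{IV} J.~Ize and A.~Vignoli. {\em Equivariant degree theory}. De Gruyter, Berlin, 2003.

\bibitem{KN} Y.~Kagei and T.~Nishida. Traveling waves bifurcating from plane Poiseuille flow of the compressible Navier--Stokes equation. {\em Arch. Ration. Mech. Anal.}, 231:1--44, 2019.

\bibitem{Ka} T.~Kato. {\em Perturbation theory for linear operators}. Springer, Berlin, 1976.

\bibitem{Kr} H.~A. Kramers. Vibrations of a gas column. {\em Physica}, 15:971--984, 1949.

\bibitem{NPT} T.~Nishida, M.~Padula, and Y.~Teramoto. Heat convection of compressible viscous fluids I, II. {\em J. Math. Fluid Mech.}, 15, 2013.

\bibitem{Pr} V.~Pr\r{u}\v{s}a. Thermodynamics and stability of equilibrium/non-equilibrium steady states in thermodynamically isolated/open systems -- case study for compressible heat conducting fluid. arXiv:2508.19677, 2025.

\bibitem{Ra} Lord Rayleigh. The explanation of certain acoustical phenomena. {\em Nature}, 18:319--321, 1878.

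\bibitem{Ro} N.~Rott. Damped and thermally driven acoustic oscillations in wide and narrow tubes. {\em Z. Angew. Math. Phys.}, 20:230--243, 1969.

\bibitem{SY} N.~Sugimoto and M.~Yoshida. Marginal condition for the onset of thermoacoustic oscillations of a gas in a tube. {\em Phys. Fluids}, 19:074101, 2007.

\bibitem{Sw} G.~W. Swift. Thermoacoustic engines. {\em J. Acoust. Soc. Am.}, 84:1145--1180, 1988.

\bibitem{TZ} B.~Texier and K.~Zumbrun. Hopf bifurcation of viscous shock waves in compressible gas dynamics and MHD. {\em Arch. Ration. Mech. Anal.}, 190:107--140, 2008.

\bibitem{VZ} A.~Valli and W.~M. Zaj\c{a}czkowski. Navier--Stokes equations for compressible fluids: global existence and qualitative properties of the solutions in the general case. {\em Comm. Math. Phys.}, 103:259--296, 1986.

\end{thebibliography}

\end{document}
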